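# Entanglement-assisted tunneling of an impurity in a deep double well: a closed formula for all couplings to a lattice trapped Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the tunneling problem of an impurity in a deep double well which repels an interacting one-dimensional Bose gas. The number of bath atoms, the masses and the symmetric lattice potential are arbitrary. We prove an asymptotic formula for the tunnel splitting that holds uniformly in the interspecies coupling $g$. It multiplies the bare splitting $\Delta_0$ by an overlap of two bath states, in which every atom under the barrier carries a factor $v/(v+g)$. Here $v$ is the local imaginary-time velocity of the impurity. We obtain the population and the entanglement after a quench of the tilt for all times. The transfer is complete at every finite coupling. In contrast, the species mean-field dynamics is permanently self-trapped above a sharp threshold $g_c\propto\sqrt{\Delta_0}$, which we determine. This establishes entanglement-assisted tunneling over a range of couplings that begins at an exponentially small value.

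## I. Introduction

Species-selective optical potentials allow one atomic species to act as a movable barrier for another [1,2]. Theel, Keiler, Mistakidis and Schmelcher [3] studied an impurity in a double well, coupled to eight bosons in a six-well lattice. Their many-body simulations showed irregular tunneling at weak repulsion, delayed tunneling at intermediate repulsion, and self-trapping over the simulated times at strong repulsion. The delayed transfer disappeared when the wave function was restricted to a product of the two species. They concluded that the transfer relies on entanglement.

These findings leave open how the tunneling time depends on the coupling, whether the self-trapping is permanent, and at which coupling entanglement becomes indispensable.

Earlier analytical work addresses separate parts of this problem. Polaron theory reduces a tunneling amplitude by the Franck–Condon overlap of two bath states [4,5], and a bath can also modify the barrier itself [6,7]. Those treatments mainly concern harmonic baths. For nearly impenetrable atoms there are spin-chain descriptions to first order in $1/g$ [8] and solutions in sectors of fixed particle order [9]. Mean-field self-trapping is described by the nonlinear dimer [10,11], which has been derived semiclassically from a nonlinear Schrödinger equation [12]. Recent studies compare it with the exact quantum two-mode model [13] and examine impurity self-trapping in two-dimensional lattices by Monte Carlo methods [14].

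Here we answer the three questions for the continuum many-body Hamiltonian in the limit of a deep double well. The bath is treated without approximation and $g$ may scale with the depth in any way. To our knowledge, neither the resulting formula nor a proof of the sharp mean-field threshold has been given before. The proof combines the quasimode method for double wells [15] with the ground-state diffusion used for tunneling in Ref. [16]. Its new step is to evaluate the passage of this diffusion through mobile, interacting atoms.

Section II introduces the system. Section III states the results and identifies four tunneling regimes. Section IV proves the statements about the correlated dynamics, and Section V those about the species mean-field dynamics. Section VI concludes. The Appendix treats the low-lying spectrum.

## II. Setup and Semiclassical Approach

### A. Setup and Hamiltonian

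We set $\hbar=1$. There are $N$ bosons with coordinates $X=(x_1,\dots,x_N)$ and one impurity with coordinate $y$, with hard walls at $\pm L/2$. The Hamiltonian, defined by its quadratic form, is

$$H=H_A+h+g\,n(y),\qquad n(y)=\sum_i\delta(x_i-y),\qquad g\ge0,$$

$$H_A=\sum_i\Big(-\frac{\partial_{x_i}^2}{2m_A}+V_A(x_i)\Big)+g_{AA}\sum_{i<j}\delta(x_i-x_j),\qquad h=-\frac{\partial_y^2}{2m_B}+\lambda^2U(y).$$

The lattice $V_A\ge0$ is any bounded even function, and $g_{AA}\ge0$. The function $U$ is smooth and even on the closed interval. It is positive except for two nondegenerate minima $U(\pm a)=0$, with $0<a<L/2$. The double well of Ref. [3] has this shape after subtracting a constant.

We let $\lambda\to\infty$ with everything except $g$ and the tilt held fixed. Constants $c,C>0$ are independent of $\lambda$ and $g$. A bar on a wave function denotes reflection of all its coordinates.

The quench is that of Ref. [3]. The system is prepared in the ground state of $H+\alpha y$, with $\alpha>0$, and evolves under $H$.

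### B. The pinned bath and the bare double well

Pinning the impurity in the left well gives the bath Hamiltonian

$$H_L=H_A+g\,n(-a),\qquad g\in[0,\infty],$$

where $g=\infty$ means a hard wall at $-a$. For a simple eigenvalue $\mathcal E$, let $\Phi_L$ be the real normalized eigenfunction and put $\Phi_R=\bar\Phi_L$.

The lowest level is simple for every finite $g$. At $g=\infty$ the number $p$ of atoms to the left of $-a$ is conserved. Whenever we include $g\to\infty$ for the lowest level, we assume that a single value of $p$ is optimal. This excludes only a discrete set of values of $g_{AA}$. Indeed, the $N+1$ sector energies are analytic in $g_{AA}$. At $g_{AA}=0$ they increase strictly with $p$, because the right compartment strictly contains the mirror image of the left one.

For the bare impurity define

$$v(y)=\lambda\sqrt{2U(y)/m_B},\qquad S(y)=\int_{-a}^y m_Bv\,dy'.$$

Fix $b\in(0,a)$. Let $\chi>0$ be the normalized Dirichlet ground state of $h$ on $(-L/2,b)$, extended by zero, and let $e$ be its energy. We use the following standard one-dimensional harmonic and WKB estimates [15].

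- **(W1)** $e=O(\lambda)$. The next level on $(-L/2,b)$, and the lowest level on $(-a,b)$, exceed $e+c\lambda$. On the full interval, $h$ has two levels $e+o(1)$, with eigenfunctions $\chi_\pm=(\chi\pm\bar\chi)/\sqrt2+o(1)$. All others exceed $e+c\lambda$.
- **(W2)** $\chi^2\to\delta_{-a}$ and $\chi(-a)\ge c\lambda^{1/4}$. Moreover, $\chi(y')\le C\chi(y)$ for $-a\le y\le y'<b$.
- **(W3)** On compact subsets of $(-a,b)$, $\chi'/\chi=-m_Bv\,(1+o(1))$ and $\ln\chi=-S+o(\lambda)$. On $[-a+\delta,b)$, $\chi'/\chi\le-c_\delta\lambda$.
- **(W4)** The bare splitting is $\Delta_0=(1+o(1))(\chi\bar\chi'-\bar\chi\chi')/m_B$, where the Wronskian is constant on $(-b,b)$. In particular, $\Delta_0=e^{-2S(0)+o(\lambda)}$.

## III. Correlated Tunneling Dynamics of a Single Impurity

Define the transmission factor of one atom by

$$\tau(x)=\frac{v(x)}{v(x)+g}\quad(|x|<a),\qquad \tau(x)=1\quad(|x|\ge a),$$

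and the two overlaps

$$Z=\int\Phi_L(X)\prod_{i=1}^N\tau(x_i)\,\Phi_R(X)\,dX,\qquad Z_0=\int\Phi_L\Phi_R\,dX. \tag{1}$$

**Theorem 1 (splitting).** *Fix a level $\mathcal E$ of $H_L$, ground or excited, and a closed set $G\subset[0,\infty]$ of couplings on which it is simple. Then $H$ has one even and one odd eigenvalue $E_\pm=e+\mathcal E+o(1)$. Uniformly for finite $g\in G$, their difference $\Delta=E_--E_+$ satisfies*

$$\boxed{\ \Delta=\Delta_0\,\big[Z+o(1)\big].\ } \tag{2}$$

For the rest of this section we take the lowest level, for which $\Delta>0$ at every finite $g$. Let $z(t)$ be the probability of $y<0$ minus that of $y>0$. As in Ref. [3], we measure entanglement by the depletion $D(t)$, which is one minus the largest Schmidt weight.

**Theorem 2 (quench).** *Let $\Delta_0\ll\alpha=O(1)$. Uniformly in $g$ and in all times $t$,*

$$z(t)=\cos\Delta t+o(1),\qquad D(t)=\tfrac12\Big[1-\sqrt{1-(1-Z_0^2)\sin^2\Delta t}\,\Big]+o(1). \tag{3}$$

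Thus the transfer is asymptotically complete at $t=\pi/\Delta$, however strong the repulsion. The peak depletion is $D_{\max}=(1-Z_0)/2+o(1)$. Since $0\le\tau\le1$,

$$\Delta/\Delta_0\le1-2D_{\max}+o(1). \tag{4}$$

Equality holds for $g\ll\lambda$, because then $\tau\to1$ almost everywhere. In this range the tunneling frequency measures the entanglement directly.

The species mean-field ansatz is $\Psi=\Phi(X)\varphi(y)$, which retains all correlations within the bath. Write $n[\rho]=\int\rho(y)n(y)\,dy$ and $\rho_\Phi(y)=\langle\Phi,n(y)\Phi\rangle$. The equations of motion are

$$i\dot\Phi=\big(H_A+g\,n[|\varphi|^2]\big)\Phi,\qquad i\dot\varphi=(h+g\rho_\Phi)\varphi. \tag{5}$$

We consider any solution that is continuous in the form norm, conserves the norms and the energy, and starts from the best product state for $H+\alpha y$.

Let $\Phi_0$ be the ground state of $H_A$, with energy $\mathcal E_0$. With $N_-=[n(-a)-n(a)]/2$, define

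$$K=\langle N_-\Phi_0,(H_A-\mathcal E_0)^{-1}N_-\Phi_0\rangle>0,\qquad g_c=\sqrt{\frac{\Delta_0}{2K}}. \tag{6}$$

The resolvent acts in the odd sector, so $K$ is a finite static response coefficient.

**Theorem 3 (mean-field threshold).** *Let $\Delta_0\ll\alpha=O(1)$ and $\alpha^2\ll\lambda(g^2+\Delta_0)$. Suppose that $(g/g_c)^2\to k\in[0,\infty]$.*

*(a) If $k<\infty$, then $z_{\rm MF}(t)=\mathrm{cn}(\Delta_0t,k)+o(1)$ for bounded $\Delta_0t$. Here $\mathrm{cn}$ is the Jacobi function of modulus $k$. For $k<1$ it reaches $-1$.*

*(b) If $k>1$, including $k=\infty$, then $z_{\rm MF}(t)\ge\sqrt{1-k^{-2}}-o(1)$ for all times.*

Tilts with $\Delta_0\ll\alpha\le\sqrt{\Delta_0}$ satisfy the hypotheses for every $g$. A fixed tilt does so for $g\gg\lambda^{-1/2}$.

The theorems give four regimes:

| Regime | Coupling | Exact $\Delta/\Delta_0$ | Species mean field |
|---|---|---|---|
| I | $g<g_c$ | $1$ | tunnels |
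| II | $g_c<g\ll1$ | $1$ | trapped forever |
| III | $1\lesssim g\ll\lambda$ | $Z_0=1-2D_{\max}$ | trapped forever |
| IV | $g=\gamma\lambda$ | $Z_\gamma$, Eq. (7) | trapped forever |

In regime II the impurity tunnels at the bare rate and its depletion tends to zero, yet the product-state dynamics never reaches the other well. In regime III the entanglement is of order one and delays the transfer.

In regime IV the bath states take their hard-wall form. If $p\le N/2$, their product is supported on configurations with exactly $d=N-2p$ atoms between the wells. With $v_1=v/\lambda$, Eq. (2) gives

$$\frac{\Delta}{\Delta_0}\to Z_\gamma=\int\Phi_L\Phi_R\prod_{|x_i|<a}\frac{v_1(x_i)}{v_1(x_i)+\gamma}\,dX,\qquad \lim_{\gamma\to\infty}\gamma^dZ_\gamma=\int\Phi_L\Phi_R\prod_{|x_i|<a}v_1(x_i)\,dX>0. \tag{7}$$

For $d\ge1$ the impurity therefore appears self-trapped, with a finite lifetime proportional to $\gamma^d/\Delta_0$. This suppression is absent from the Franck–Condon factor $Z_0$, which saturates as $g\to\infty$. For $p\le N/2$ and $g=O(\lambda)$, $Z$ stays bounded away from zero, so the error in Eq. (2) is also a relative one.

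For an ideal bath in any symmetric lattice, $Z=(\int\phi_L\tau\phi_R\,dx)^N$. Here $\phi_{L,R}$ are the lowest one-particle orbitals with the impurity pinned.

## IV. Characterization of the Impurity Dynamics

The set $G$ is compact, and $\Phi_L$ depends continuously on $g\in G$, up to sign. It therefore suffices to consider sequences with $\lambda\to\infty$ and $g\to g_*\in G$. We may take $\Phi_L$ and $\mathcal E$ at $g_*$.

### A. Motion under the barrier

Let $H^b$ be $H$ restricted to $y<b$, with a Dirichlet condition. The following lemma is proved in the Appendix.

**Lemma 1.** *The operator $H^b$ has exactly one eigenvalue $E=e+\mathcal E+o(1)$, at distance at least $c$ from the rest of its spectrum. Its real normalized eigenfunction satisfies, in $L^2$,*

$$u=\chi\Phi_L+o(1),\qquad u(\cdot,-a)/\chi(-a)\to\Phi_L.$$

*In each parity sector, $H$ likewise has one isolated eigenvalue $e+\mathcal E+o(1)$, with eigenfunction $\psi_\pm=(\chi\Phi_L\pm\bar\chi\Phi_R)/\sqrt2+o(1)$.*

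Put $f=u/\chi$, $\epsilon=E-e=O(1)$ and $\beta=\chi'/(m_B\chi)$. Then

$$-\frac{1}{2m_B}\partial_y^2f-\beta\,\partial_yf+\big(H_A+g\,n(y)-\epsilon\big)f=0. \tag{8}$$

Let $Y_t$ be the diffusion with variance rate $1/m_B$ and drift $\beta$. It never reaches $b$. Start it at $y\in(-a,b)$ and let $\sigma$ be its first arrival time at $-a$. Let the components of $X_t$ be independent Brownian motions with variance rate $1/m_A$, killed at the walls.

The Feynman–Kac formula, with contact interactions represented by local times [17], gives

$$f(X,y)=\mathbb E\big[e^{\epsilon\sigma}M\,f(X_\sigma,-a)\big], \tag{9}$$

$$M=\exp\Big(-\int_0^\sigma\Big[\sum_iV_A(X_i)+g_{AA}\sum_{i<j}\delta(X_i-X_j)\Big]dt-g\sum_i\ell_i\Big).$$

Here $\ell_i=\int_0^\sigma\delta(Y-X_i)\,dt$, and $M=0$ on killed paths. To obtain Eq. (9), stop at $\min(\sigma,t)$ and let $t\to\infty$. The remainder, multiplied by $\chi$, is $e^{-t(H'-E)}u$, where $H'$ is $H$ restricted to $-a<y<b$. It tends to zero by (W1).

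The arrival time is short. The one-dimensional formula for its mean and (W2), (W3) give

$$\mathbb E_y\sigma=2m_B\int_{-a}^y\chi(s)^{-2}\int_s^b\chi(s')^2\,ds'\,ds\le C\delta+C_\delta/\lambda$$

for every $\delta>0$. Hence $\theta=\sup_y\mathbb E_y\sigma\to0$. By Khas'minskii's lemma [18], $\mathbb E_ye^{\epsilon\sigma}\le(1-\epsilon\theta)^{-1}\to1$.

Given the path $Y$, the map $F\mapsto\mathbb E[MF(X_\sigma)\mid Y]$ is dominated by the free heat semigroup. It is therefore a contraction on $L^2(dX)$. Together with Lemma 1, this yields

$$\sup_{-a\le y<b}\|f(\cdot,y)\|\le C. \tag{10}$$

### B. Passage through the bath atoms

**Lemma 2.** *For $y\in(-b,b)$,*

$$\Big\|f(\cdot,y)-\Phi_L\prod_{-a<x_i<y}\tau(x_i)\Big\|\to0. \tag{11}$$

*Proof.* By the contraction property we may drop $e^{\epsilon\sigma}$ in Eq. (9). We may also replace $f(\cdot,-a)$ by a fixed continuous, compactly supported approximation $F$ of $\Phi_L$. By bounded convergence, it then suffices to show, for almost every $X$, that

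$$\mathbb E[MF(X_\sigma)]-F(X)\prod_{-a<x_i<y}\tau(x_i)\to0.$$

Take the $x_i$ distinct and different from $-a$ and $y$. Fix $\eta\in(0,1/2)$. Choose $\delta$ so small that the intervals $[x_i-3\delta,x_i+3\delta]$ are disjoint and avoid $-a$, $y$ and the walls. For $x_i\in(-a,y)$, require also that $v$ varies on this interval by less than $\eta v(x_i)/2$.

Since $\sigma\to0$ in probability, with probability tending to one no atom moves by $\delta/2$. The lattice and intraspecies factors in $M$ then tend to one, and $F(X_\sigma)\to F(X)$.

The impurity is also unlikely to move backwards. From a fixed level $s$, it reaches a fixed $s'>s$ before $-a$ with probability

$$\int_{-a}^s\chi^{-2}\Big/\int_{-a}^{s'}\chi^{-2}\le e^{-c\lambda}, \tag{12}$$

by (W2) and (W3). Consequently, with probability tending to one, $\ell_i=0$ for every atom outside $(-a,y)$.

For an atom inside $(-a,y)$, define its crossing stage as follows. It begins when $Y$ first reaches $x_i+\delta$. It ends when $Y$ leaves $(x_i-\delta,x_i+2\delta)$ or the atom has moved by $\delta/2$. By Eq. (12), with probability tending to one the stage ends at $Y=x_i-\delta$, and all of $\ell_i$ accumulates during it.

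In this stage $\xi=Y-X_i$ has variance rate $1/\mu=1/m_A+1/m_B$. By (W3), its drift $\beta$ lies in $[-v_+,-v_-]$, where $v_\pm=(1\pm\eta)v(x_i)$. For $w>0$ set

$$G_w(\xi)=1-\frac{g}{w+g}\,e^{2\mu w\min(\xi,0)}.$$

This function is nonincreasing, takes values in $[0,1]$, and solves

$$\frac1{2\mu}G_w''-wG_w'=g\,\delta(\xi)\,G_w.$$

By the Itô–Tanaka formula, $e^{-g\ell_i}G_w(\xi)$ has drift $e^{-g\ell_i}(\beta+w)G_w'(\xi)$. It is thus a bounded supermartingale for $w=v_+$ and a bounded submartingale for $w=v_-$.

Outside an event of vanishing probability, $G_w=w/(w+g)$ at the start of the stage, where $\xi>0$. At its end $\xi\le-\delta/2$, so $G_w=1-O(e^{-c\lambda})$. Optional stopping places the conditional mean of the factor $e^{-g\ell_i}$ collected in the stage, given the past, between

$$\frac{v_-}{v_-+g}\quad\text{and}\quad\frac{v_+}{v_++g},$$

up to an error tending to zero in mean. Both bounds differ from $\tau(x_i)$ by at most $C\eta$, uniformly in $g$.

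The stages of different atoms occur one after another. Successive conditioning gives the product of the $\tau(x_i)$, up to $C\eta+o(1)$. Letting $\eta\to0$ proves the lemma. ∎

The factor $\tau$ expresses the classical fact that the total local time of a Brownian motion with drift $v$ is exponentially distributed, with mean $1/v$.

### C. Proof of Theorem 1

We first bound $\partial_yf$. Multiply Eq. (8) by $\vartheta(y)^2f$, where $\vartheta$ is smooth, compactly supported in $(-b,b)$, and equal to one on $[-3b/4,3b/4]$. Integrating by parts and dropping the nonnegative bath and contact terms gives

$$\int\vartheta^2|\partial_yf|^2\le C\int\big(|\vartheta'|^2+|(\vartheta^2\beta)'|+\epsilon\vartheta^2\big)f^2.$$

The equation for $\chi$ reads $\beta'=2(\lambda^2U-e)-m_B\beta^2$, which is $o(\lambda^2)$ on the support of $\vartheta$ by (W3). With Eq. (10),

$$\|\vartheta\,\partial_yf\|=o(\lambda). \tag{13}$$

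Choose a smooth nonincreasing $\zeta(y)$ equal to one for $y\le b/2$ and zero for $y\ge3b/4$. Put $q=\zeta u$. Then

$$(H-E)q=-\frac{2\zeta'\partial_yu+\zeta''u}{2m_B},\qquad \langle q,(H-E)q\rangle=\frac{\|\zeta'u\|^2}{2m_B}.$$

By Eqs. (10) and (13), both $\|(H-E)q\|^2$ and $\langle q,(H-E)q\rangle$ are at most $e^{-2S(b/2)+o(\lambda)}$. This is $o(\Delta_0)$, because $S(b/2)-S(0)\ge c\lambda$.

On the support of $\zeta'$ we have $\bar q=\bar u$. One integration by parts gives

$$-2\langle\bar q,(H-E)q\rangle=\frac1{m_B}\int(-\zeta')\Big[(\chi\bar\chi'-\bar\chi\chi')f\bar f+\chi\bar\chi\,(f\partial_y\bar f-\bar f\partial_yf)\Big]dX\,dy. \tag{14}$$

By (W3) and (W4), $\chi\bar\chi\le C\Delta_0/\lambda$ there. The second term is therefore $o(\Delta_0)$ by Eqs. (10) and (13).

In the first term, Lemma 2 supplies $\Phi_L$ and the factors $\tau$ for atoms in $(-a,y)$. Its mirror image supplies $\Phi_R$ and the factors for atoms in $(y,a)$. Hence $\int f\bar f\,dX=Z+o(1)$ for each $y$. Since $\int(-\zeta')=1$, bounded convergence and (W4) show that Eq. (14) equals $\Delta_0[Z+o(1)]$.

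We have $\|q\|\to1$ and $\langle q,\bar q\rangle\to0$. The even and odd functions $q\pm\bar q$ thus have Rayleigh quotients $E\mp\Delta_0Z/2+o(\Delta_0)$.

By Lemma 1, each parity sector has one eigenvalue near $E$, isolated by a fixed gap. The Kato–Temple inequality [19] bounds its distance from the Rayleigh quotient by a constant times the squared residual, which is $o(\Delta_0)$. This proves Eq. (2). ∎

### D. Proof of Theorem 2

The state $(\psi_++\psi_-)/\sqrt2$ has energy $E_++\Delta/2$ and $\langle y\rangle=-a+o(1)$. The tilted ground state therefore obeys

$$(\langle H\rangle-E_+)+\alpha(\langle y\rangle+a)\le\Delta/2+o(\alpha)=o(\alpha). \tag{15}$$

In particular, its energy exceeds $e$ by a bounded amount. By (W1) it is concentrated in the two wells, so $\langle y\rangle+a\ge-o(1)$.

Equation (15) now gives $\langle H\rangle-E_+=o(1)$ and $\langle y\rangle=-a+o(1)$. The first relation places the state in the lowest doublet up to $o(1)$. The second identifies it as $(\psi_++\psi_-)/\sqrt2+o(1)$.

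Time evolution preserves the norm of the error. Up to a phase and uniformly in $t$,

$$\Psi(t)=\cos(\Delta t/2)\,\chi\Phi_L+i\sin(\Delta t/2)\,\bar\chi\Phi_R+o(1).$$

This gives $z(t)$. Up to $o(1)$, the reduced density matrix of the impurity is a $2\times2$ matrix with unit trace and determinant $(1-Z_0^2)\sin^2(\Delta t)/4$. Its smaller eigenvalue gives $D(t)$. ∎

## V. Tunneling Dynamics without Interspecies Entanglement

We now prove Theorem 3. Let $\mathcal F=\langle\Phi\varphi,H\,\Phi\varphi\rangle$ be the conserved energy. The initial state has $\langle y\rangle\le0$, since otherwise its mirror image would have lower tilted energy. We may again assume $g\to g_*$.

### A. The energy barrier for $g_*>0$

The product trial states of the Appendix, together with $\langle y\rangle\ge-a-o(1)$, give $\mathcal F\le e+\mathcal E+o(1)$.

Take any sequence of times. Along a subsequence, $|\varphi|^2\to P\delta_{-a}+(1-P)\delta_a$ for some $P\in[0,1]$. Also $\Phi$ converges in $L^2$ and weakly in $H^1$.

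By Eq. (A1) and lower semicontinuity, the limit of $\Phi$ has energy at most $\mathcal E$ for the form $PH_L+(1-P)H_R$, where $H_R$ is the mirror image of $H_L$. If $0<P<1$, it must then be a ground state of both operators. This is impossible, because $\Phi_L\ne\Phi_R$: their cusps, or their supports when $g_*=\infty$, differ.

Thus $|z_{\rm MF}(t)|\to1$ uniformly in time. The initial sign and continuity give $z_{\rm MF}(t)=1-o(1)$. This proves (b) for $g_*>0$.

### B. The energy barrier for $g\to0$

Put $\chi_{l,r}=(\chi_+\pm\chi_-)/\sqrt2$ and decompose $\varphi=c_l\chi_l+c_r\chi_r+\varphi^\perp$. Define

$$s_z=|c_l|^2-|c_r|^2,\qquad s_x+is_y=2c_l^*c_r,\qquad \rho_\pm=(\chi_l^2\pm\chi_r^2)/2.$$

The function $|\chi_-|$ is an even trial state whose energy exceeds that of $\chi_+$ by $\Delta_0$. By (W1), $\|\chi_+-|\chi_-|\|\le C\sqrt{\Delta_0/\lambda}$. The same bound follows for $\|\chi_l\chi_r\|_1=\|\chi_+^2-\chi_-^2\|_1/2$. Therefore

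$$\big\||\varphi|^2-\rho_+-s_z\rho_-\big\|_1\le C\big(\|\varphi^\perp\|+\sqrt{\Delta_0/\lambda}\big). \tag{16}$$

Let $\mathcal G[\rho]$ be the ground energy of $H_A+g\,n[\rho]$. By Eq. (A1), $n(y)$ is uniformly form bounded and $n[\rho_-]\to N_-$. Second-order perturbation theory and parity give

$$\mathcal G[\rho_++s_z\rho_-]=\mathcal G[\rho_+]-g^2Ks_z^2+o(g^2).$$

A change $\delta\rho$ alters $\mathcal G$ by at most $Cg\|\delta\rho\|_1$.

Set $\mathcal F_*=\langle\chi_l,h\chi_l\rangle+\mathcal G[\rho_+]-g^2K$. We use Eq. (16) and absorb $Cg\|\varphi^\perp\|$ into the gap of $h$. Every product state then satisfies

$$\mathcal F-\mathcal F_*\ge g^2K(1-s_z^2)-\frac{\Delta_0}{2}s_x+c\lambda\|\varphi^\perp\|^2-o(g^2+\Delta_0). \tag{17}$$

The trial state with $\varphi=\chi_l$ and the optimal bath has energy $\mathcal F_*+o(g^2+\Delta_0)$. In general $\langle y\rangle=s_zy_l+O(\|\varphi^\perp\|)$, where $y_l=\langle\chi_l,y\chi_l\rangle\to-a$. Minimality of the initial state gives

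$$\mathcal F-\mathcal F_*+\alpha|y_l|(1-s_z)\le C\alpha\|\varphi^\perp\|+o(g^2+\Delta_0). \tag{18}$$

Equations (17) and (18), with $\alpha^2\ll\lambda(g^2+\Delta_0)$, imply $\alpha\|\varphi^\perp\|=o(g^2+\Delta_0)$ at $t=0$. They also imply $(\alpha+g^2)(1-s_z^2)=o(\alpha+g^2)$. Since $\langle y\rangle\le0$, we obtain $s_z(0)\to1$ and $\mathcal F\le\mathcal F_*+o(g^2+\Delta_0)$.

Energy conservation and $s_x\le\sqrt{1-s_z^2}$ now give, for all times,

$$g^2K(1-s_z^2)+c\lambda\|\varphi^\perp\|^2\le\frac{\Delta_0}{2}\sqrt{1-s_z^2}+o(g^2+\Delta_0). \tag{19}$$

For $k>1$ this forces $1-s_z^2\le k^{-2}+o(1)$, so $s_z$ cannot change sign. As $z_{\rm MF}=s_z+o(1)$, part (b) follows.

### C. Dynamics near and below the threshold

Let $k<\infty$, so that $g=O(\sqrt{\Delta_0})$. Equation (19) gives $\|\varphi^\perp\|=O(\sqrt{\Delta_0/\lambda})$.

Write $\Phi=\Phi_0+\Theta$, up to a phase chosen so that $\langle\Phi_0,\Phi\rangle\ge0$. The bound on $\mathcal F$, Eq. (16) and the gap of $H_A$ give

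$$c\|\Theta\|_{H^1}^2\le Cg\|\Theta\|_{H^1}+O(\Delta_0).$$

Hence $\|\Theta\|_{H^1}=O(\sqrt{\Delta_0})$. The field $B(t)=g\langle\Phi,n[\rho_-]\Phi\rangle$ is therefore $O(\Delta_0)$.

Project the impurity equation in (5) onto $\chi_l$ and $\chi_r$. After removing a common phase, the pair $(c_l,c_r)$ evolves under

$$-\frac{\Delta_0}{2}\sigma_x+B(t)\,\sigma_z,$$

where $\sigma_{x,z}$ are Pauli matrices. The error is $O(g\|\varphi^\perp\|+g\|\chi_l\chi_r\|_1)=o(\Delta_0)$.

To determine $B$, define the odd function $\Xi=(H_A-\mathcal E_0)^{-1}n[\rho_-]\Phi_0$ and the phase-independent quantity

$$A=\langle\Xi,\Phi\rangle\langle\Phi,\Phi_0\rangle=O(\sqrt{\Delta_0}).$$

The bath equation in (5), parity and Eq. (16) give

$$i\dot A=\langle n[\rho_-]\Phi_0,\Theta\rangle+gKs_z+o(\sqrt{\Delta_0}).$$

Also $B=2g\,\mathrm{Re}\langle n[\rho_-]\Phi_0,\Theta\rangle+o(\Delta_0)$. Taking real parts and integrating in time yields

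$$\int_0^t\big(B+k\Delta_0s_z\big)\,dt'=O(\Delta_0)+o(\Delta_0t). \tag{20}$$

In the time variable $\Delta_0t$, the vector $(s_x,s_y,s_z)$ is uniformly Lipschitz. Along a subsequence it converges locally uniformly. By Eq. (20), the bounded function $B/\Delta_0$ converges weakly to $-ks_z$. Every limit therefore solves

$$s_x'=2ks_zs_y,\qquad s_y'=s_z-2ks_zs_x,\qquad s_z'=-s_y,$$

with initial value $(0,0,1)$. It follows that $s_x=k(1-s_z^2)$ and

$$s_z''=(2k^2-1)s_z-2k^2s_z^3.$$

This is the nonlinear dimer of Ref. [10], whose unique solution with these initial data is $\mathrm{cn}(\Delta_0t,k)$. Part (a) follows. ∎

## VI. Conclusions and Outlook

For a deep double well, we have reduced the tunneling of an impurity through an interacting lattice bath to the static integral (1). It determines the tunneling frequency from vanishing coupling to the material-barrier regime. The exact transfer is complete at every finite coupling, whereas the species mean-field dynamics is permanently trapped above $g_c=\sqrt{\Delta_0/(2K)}$. In this limit, the entanglement-assisted transfer found numerically in Ref. [3] is thus a theorem for any number of bath atoms, and self-trapping at strong repulsion is transient.

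The results concern one impurity and a fixed bath size. They give no numerical error bound for the shallow well of Ref. [3], and they do not describe the intrawell oscillations excited by its tilt. For $g\gg\lambda$ and $d\ge1$, Eq. (2) gives only $\Delta=o(\Delta_0)$. The power law in Eq. (7) is obtained by taking $\lambda\to\infty$ before $\gamma\to\infty$.

Equation (4) offers a direct test, since it relates two quantities that many-body simulations already provide. Natural extensions are the pair tunneling of two impurities, which requires control at order $\Delta_0^2$, and baths that grow with $\lambda$, for which the overlap $Z$ may vanish.

## Appendix: The low-lying spectrum

We prove Lemma 1. The one-dimensional Sobolev inequality gives, for $\Phi\in H_0^1$,

$$\rho_\Phi(y)\le C\|\Phi\|_{H^1}^2,\qquad |\rho_\Phi(y)-\rho_\Phi(y')|\le C|y-y'|^{1/2}\|\Phi\|_{H^1}^2. \tag{A1}$$

Let $Q_{\Gamma,y}$ denote the quadratic form of $H_A+\Gamma n(y)$.

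**Compactness.** Let $\Psi$ be normalized, with $\langle H^b\rangle\le e+C$. Write $\Psi=\chi\Phi+r$, where $r$ is orthogonal to $\chi$ in the variable $y$. The bath and contact terms are nonnegative, so $\langle r,(h-e)r\rangle\le C$. By (W1),

$$\|r\|^2\le C/\lambda,\qquad\|\partial_yr\|^2\le C. \tag{A2}$$

The projection onto $\chi$ commutes with $H_A$, so $\Phi$ is bounded in $H_0^1$. A subsequence converges in $L^2$ to a normalized $\Phi_*$.

**Lower bound.** Fix a finite $\Gamma<g_*$, or $\Gamma=0$ if $g_*=0$, and fix $\eta>0$. By Eq. (A1), there is $\delta>0$ such that $Q_{g,y}\ge(1-\eta)Q_{\Gamma,-a}$ for $|y+a|<\delta$ and all large $\lambda$. The Cauchy–Schwarz inequality gives

$$\langle H^b\rangle-e\ge(1-\eta)\,Q_{\Gamma,-a}\Big[\int_{|y+a|<\delta}\chi(y)\Psi(\cdot,y)\,dy\Big].$$

The argument of the form converges to $\Phi_*$. Use lower semicontinuity, then let $\eta\to0$ and $\Gamma\uparrow g_*$. This gives

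$$\liminf\,(\langle H^b\rangle-e)\ge Q_{g_*,-a}[\Phi_*].$$

**Upper bound.** Take $\Phi$ smooth and compactly supported. If $g_*=\infty$, require also that it vanishes near all planes $x_i=-a$. Such functions form a core for $Q_{g_*,-a}$.

Multiply $\Phi$ by $\chi$, cut off smoothly to a small fixed neighborhood of $-a$. By (W2), the cutoff costs energy $o(1)$. For finite $g_*$, the contact energy converges by Eq. (A1). For $g_*=\infty$, it vanishes if the neighborhood is small enough. The energy of this product state, minus $e$, therefore tends to $Q_{g_*,-a}[\Phi]$.

**Convergence.** Compactness, the two bounds and the min–max principle show that each fixed eigenvalue of $H^b-e$ converges to the corresponding eigenvalue of $H_L$. Eigenfunctions of simple levels converge as well.

For $H$, use the decomposition $\Psi=\chi_l\Phi_1+\chi_r\Phi_2+r$ and apply the same bounds in both wells. Parity imposes $\Phi_2=\pm\bar\Phi_1$, so each parity sector has the same limiting spectrum as $H^b-e$.

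Finally, for $\Psi=u$, Eq. (A2) gives

$$\|r(\cdot,-a)\|^2\le2\|r\|\,\|\partial_yr\|\le C\lambda^{-1/2}.$$

Since $\chi(-a)\ge c\lambda^{1/4}$, we obtain $u(\cdot,-a)/\chi(-a)\to\Phi_L$. ∎
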